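\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathcal{X}}
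\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\BH}{B\langle H\rangle}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uIsom}{\underline{\mathrm{Isom}}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}

\title[Beyond affine stabilizers]{Beyond affine stabilizers: when warped maps form an Artin stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
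Satriano and Usatine proved that warped maps to an Artin stack $\cX$ with affine diagonal are parameterized by an Artin stack $\cW(\cX)$. In characteristic zero, we determine exactly which quasi-separated targets have this property: $\cW(\cX)$ is algebraic if and only if $\cX$ has separated diagonal and the abelian parts of its stabilizers never degenerate to tori. For targets with separated diagonal, the second condition also characterizes the algebraicity of mapping stacks out of flat good moduli space maps. Tannaka duality fails in this generality, and we algebraize formal maps using theta series on degenerating abelian varieties. We also show that $\cW(\cX)$ has affine diagonal whenever $\cX$ does.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The motivic change of variables formula and the McKay correspondence of \cite{SU23} rest on one representability theorem: if $\cX$ has affine diagonal, then the stack $\cW(\cX)$ of warped maps to $\cX$ is algebraic. For other targets, two things can go wrong. Representability of a map to $\cX$ may fail to be an open condition, and a formal family of maps to $\cX$ may fail to be effective. In this paper we show that both failures are detected by the stabilizer groups along arcs of $\cX$. This gives a necessary and sufficient condition for $\cW(\cX)$ to be algebraic.

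\subsection{Overview}

The algebraicity of $\cW(\cX)$ was proved in characteristic $0$ in \cite[Theorem 1.9]{SU23} and extended to positive characteristic in \cite[Theorem 4.2]{SU26}, in both cases for targets with affine diagonal. When the source is a fixed flat good moduli space map, algebraicity of the mapping stack is due to Halpern-Leistner and Preygel \cite{HLP} and to Alper, Hall, and Rydh \cite[Theorem 5.10]{AHR20}, \cite{AHR19}. These results require the target to have affine stabilizers, since they algebraize formal maps by Tannaka duality.

Tannaka duality is false without that hypothesis; see \cite{HR19} and \cite[Example 4.12]{Bha16}. A standard source of counterexamples, used in \cite{HR19,AHR20}, is an elliptic curve degenerating to $\bG_m$. Our main point is that, for warped maps, degenerations of this kind are the \emph{only} obstruction to effectivity.

\subsection{Definitions: toric degenerations}

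\begin{notation}\label{not:main}
Throughout the paper, $k$ is an algebraically closed field of characteristic $0$, and $\cX$ is an Artin stack, locally of finite type over $k$, whose diagonal is quasi-compact and quasi-separated. We put $O=k[[t]]$, $O_n=O/t^{n+1}$, and $K=k((t))$.
\end{notation}

Following \cite{SU23}, a \emph{warp} of a $k$-scheme $T$ is a good moduli space map $\cT\to T$ that is flat, is finitely presented, and has affine diagonal. The objects of $\cW(\cX)(T)$, called \emph{warped maps}, are warps $\cT\to T$ equipped with a representable map $\cT\to\cX$. Taking $\cT=T$ defines $\tau\colon\cX\to\cW(\cX)$.

\begin{definition}\label{def:toric}
Let $x\colon\Spec O\to\cX$ be an arc and let $G=\uAut(x)$. Let $G^{\fl}\subset G$ be the schematic closure of the generic fiber $G_K$, and let $G^{\aff}\subset G^{\fl}$ be the closure of the largest connected affine subgroup of $G_K$. We call $x$ a \emph{toric degeneration} if the special fiber $G^{\fl}_k$ contains a torus which is not contained in $G^{\aff}_k$.
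\end{definition}

By Chevalley's theorem, the identity component of $(G^{\fl}/G^{\aff})_K$ is an abelian variety. Along a toric degeneration, it acquires a torus in the limit.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Let $\cX$ be as in Notation \ref{not:main}.
\begin{enumerate}
\item\label{main:alg} $\cW(\cX)$ is an Artin stack if and only if $\cX$ has separated diagonal and no toric degenerations. In that case it is locally of finite type over $k$.
\item\label{main:open} When these conditions hold, $\tau\colon\cX\to\cW(\cX)$ is an open immersion.
\item\label{main:diag} $\cW(\cX)$ is an Artin stack with affine diagonal if and only if $\cX$ has affine diagonal.
\end{enumerate}
\end{theorem}

Part (\ref{main:diag}) sharpens \cite[Theorems 1.9(3) and 6.1]{SU23}, which give separated diagonal and quasi-affine inertia under the further assumption that $\cX$ has a good moduli space which is a scheme.

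There is a companion statement for a fixed source. Write $\uHom_T(\cT,\cX)$ for the stack $T'\mapsto\Hom(\cT\times_TT',\cX)$.

\begin{theorem}\label{thm:hom}
If $\cX$ has separated diagonal, the following are equivalent:
\begin{enumerate}
\item $\cX$ has no toric degenerations;
\item for every warp $\cT\to T$, the stack $\uHom_T(\cT,\cX)$ is algebraic and locally of finite presentation over $T$;
\item $\uHom_k(\rB\bG_m,\cX)$ is algebraic.
\end{enumerate}
\end{theorem}

Both theorems depend on the following existence theorem, whose proof takes up most of the paper.

\begin{theorem}[Effectivity]\label{thm:eff}
Assume $\cX$ has separated diagonal and no toric degenerations. Let $\cT$ be a warp of the spectrum of a complete Noetherian local $k$-algebra with residue field $k$, and let $\cT_n$ be the $n$th infinitesimal neighborhood of the closed point of $\cT$. Then
\[
\Hom(\cT,\cX)\longrightarrow\varprojlim_n\Hom(\cT_n,\cX)
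\]
is an equivalence.
\end{theorem}

We first reduce to the generic point of $\cT$ by Noetherian induction and formal gluing, a strategy taken from \cite{HR19}. What remains is to find an invariant point on a torsor under an abelian variety. The obstruction is a formal homomorphism $\mu$ from a torus to a semi-abelian scheme. We remove it by evaluating $\mu$ at semi-invariant functions, much as one evaluates Tate's uniformization $\bG_m\to\bG_m/q^{\Z}$ at a non-unit. Flatness of the warp controls the poles of these functions, and the absence of toric degenerations makes the resulting theta series converge.

\subsection{Examples}

\begin{example}\label{ex:affine}
If $\cX$ has affine stabilizers, then $G^{\fl}/G^{\aff}$ is flat with finite generic fiber, hence quasi-finite, so there are no toric degenerations. Thus $\cW(\cX)$ is algebraic exactly when $\cX$ has separated diagonal.
\end{example}

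\begin{example}
Let $\cE$ be the N\'eron model, over a smooth curve, of an elliptic curve over its function field. Then $\cW(\rB\cE)$ is algebraic if and only if $\cE$ has no fiber of multiplicative reduction. Fibers of type $\mathrm{I}_n^*$ are allowed, even when they are potentially multiplicative.
\end{example}

\begin{example}
The stack $\mathfrak{M}_{g,n}$ of prestable curves has separated diagonal, and its stabilizers are affine unless $(g,n)=(1,0)$. In that case the Tate curve is a toric degeneration. Hence $\cW(\mathfrak{M}_{g,n})$ is algebraic if and only if $(g,n)\neq(1,0)$.
\end{example}

\section{Local quotients: preliminaries}

\begin{definition}\label{def:local}
A \emph{local quotient} is a stack $\cZ=[V/H]$, where $H$ is a possibly disconnected reductive group and $V=\Spec A$ has an $H$-fixed $k$-point $o$. We require $R=A^H$ to be a complete Noetherian local ring with residue field $k$, and $A$ to be of finite type over $R$. We write $\fm\subset A$ for the ideal of $o$, $B$ for the $\fm$-adic completion of $A$, and $\cZ_n=[\Spec(A/\fm^{n+1})/H]$.

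A \emph{formal map} from $\cZ$ to $\cX$ is an object of $\varprojlim\Hom(\cZ_n,\cX)$. It is \emph{effective} if it is induced by a map $\cZ\to\cX$.
\end{definition}

Every non-empty closed $H$-stable subset of $V$ contains $o$, so $\Spec B\to\cZ$ is faithfully flat. We use the following known results.

\begin{itemize}
\item[(Q1)] Coherent sheaves on $\cZ$ are equivalent to compatible systems of coherent sheaves on the $\cZ_n$ \cite[Theorem 1.3]{AHR20}.
\item[(Q2)] If $\cY$ is Noetherian with affine stabilizers, then $\Hom(\cZ,\cY)\to\varprojlim\Hom(\cZ_n,\cY)$ is an equivalence. This follows from (Q1) and \cite[Theorem 1.1]{HR19}.
\item[(Q3)] A warp of a Noetherian $k$-scheme is, \'etale locally near a $k$-point of the base, of the form $[\Spec A/H]$, where $H$ is the stabilizer of the closed point of the fiber \cite[Theorem 4.12]{AHR20}. In particular, the warp in Theorem \ref{thm:eff} is a local quotient with $A$ flat over $R$.
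\end{itemize}

\begin{lemma}\label{l:ff}
The functor $\Hom(\cZ,\cX)\to\varprojlim\Hom(\cZ_n,\cX)$ is fully faithful.
\end{lemma}
\begin{proof}
Given $f,g\colon\cZ\to\cX$, the stack $\uIsom(f,g)$ is representable and finitely presented over $\cZ$, so it is Noetherian with affine stabilizers. By (Q2), applied to this stack and to $\cZ$, its sections are the same as compatible sections over the $\cZ_n$.
\end{proof}

\begin{lemma}\label{l:inv}
Let $N$ be an $H$-equivariant $A$-module. Then $(N\otimes_AB)^{H(k)}=N^H$, and every $H(k)$-stable $B$-submodule of $N\otimes_AB$ is extended from an equivariant submodule of $N$. If $A$ is a normal domain, then so is $B$, and $(\Frac B)^{H(k)}=(\Frac A)^H$.
\end{lemma}
\begin{proof}
By flatness of $B$ we may assume $N$ is finite. The first claim is then a case of (Q1). For the second, apply (Q1) to the reductions modulo $\fm^n$ of the quotient by the given submodule. Normality of $B$ follows from excellence. If $\phi\in\Frac B$ is invariant, its ideal of denominators is stable, so it equals $\mathfrak{a}B$ for a stable ideal $\mathfrak{a}\neq0$ of $A$. Now apply the first claim to $N=\Hom_A(\mathfrak{a},A)$.
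\end{proof}

\begin{lemma}\label{l:luna}
Let $\Gamma\subset H$ be a diagonalizable subgroup with centralizer $Z$. Every non-empty closed $Z$-stable subset $C\subset V^\Gamma$ contains $o$.
\end{lemma}
\begin{proof}
Embed $V$ equivariantly in $W\times\Spec R$, where $W$ is a representation and $o$ maps to $0\in W$. Since $Z$ has finite index in the normalizer of $\Gamma$, Luna's theorem \cite{Lun75} says that $W^\Gamma/\!\!/Z\to W/\!\!/H$ is finite. Hence $\cO(C)^Z$ is finite over $R$, and $C$ meets the closed fiber of $V\to\Spec R$. A closed $Z$-orbit in this intersection lies in the null cone of $W$. Luna's map is finite and homogeneous, so only the vertex maps to the vertex. The orbit is therefore $\{0\}$.
\end{proof}

The next lemma extends \cite[Proposition 4.4]{SU23}; a version of its first part appears in \cite{AHR19}.

\begin{lemma}\label{l:rep}
Let $\cY$ be an Artin stack with quasi-compact separated diagonal.
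\begin{enumerate}
\item A map $\cZ\to\cY$ which is injective on the stabilizer of $o$ is representable.
\item If $\cT$ is a warp of a finite type $k$-scheme $T$ and $f\colon\cT\to\cY$ is a map, then representability of $f$ is an open condition on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kernels of the maps on stabilizers form a closed $H$-stable subgroup scheme $N\subset H\times V$ with $N_o=1$. The locus where its fibers have positive dimension is closed and stable, hence empty. Suppose some geometric fiber contains an element $g\neq1$. As $g$ has finite order, after conjugating we may assume $g\in H(k)$. The set $\{v:(g,v)\in N\}\subset V^g$ is closed, non-empty, and stable under the centralizer of $g$. By Lemma \ref{l:luna} it contains $o$, a contradiction.

(2) Representability can be tested on stabilizers of geometric points. So it is a condition on fibers, and it holds on a constructible subset of $T$. By (1) and (Q3), applied over complete local rings, this subset contains all generizations of each of its $k$-points. It is therefore open.
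\end{proof}

\section{The necessary conditions}

We first translate Definition \ref{def:toric} into a statement about formal cocharacters.

\begin{lemma}\label{l:cochar}
Let $x$ be an arc such that $G=\uAut(x)$ is separated.
\begin{enumerate}
\item Suppose $x$ is not a toric degeneration, and let $\nu_n\colon\bG_{m,O_n}\to G_{O_n}$ be compatible homomorphisms. Then for $a\in k^\times$, the point $\nu(a)=(\nu_n(a))_n\in G(O)$ lies in $G^{\aff}(O)$.
\item If $x$ is a toric degeneration, there are compatible injective homomorphisms $\nu_n$ which are not induced by a homomorphism $\bG_{m,O}\to G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here and below we use Bhatt's theorem \cite[Theorem 1.1]{Bha16}: if a ring $C$ is $I$-adically complete and $Y$ is a quasi-compact quasi-separated algebraic space, then $Y(C)=\varprojlim Y(C/I^n)$.

(1) The $\nu_n$ define a point of $G$ over the $t$-adic completion of $O[u^{\pm1}]$. This ring is $O$-flat, so the point lies in $G^{\fl}$. The induced homomorphisms to $G^{\fl}/G^{\aff}$ are trivial for $n=0$ by hypothesis, and hence for all $n$ by rigidity of tori \cite[IX, \S3]{SGA3}.

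(2) Choose $\bG_m\subset G^{\fl}_k$ not contained in $G^{\aff}_k$. Being flat in characteristic $0$, the group $G^{\fl}$ is smooth, so the inclusion lifts to all orders \cite[IX.3.6]{SGA3}. On the other hand, any homomorphism $\bG_{m,O}\to G$ factors through $G^{\aff}$, because its generic fiber does.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\cW(\cX)$ is algebraic, then $\cX$ has separated diagonal and no toric degenerations.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a finite group or $\bG_m$, and let $\cZ=\rB\Gamma\times\Spec O$. We claim that any compatible system of representable maps $\cZ_n\to\cX$ is induced by a representable map $\cZ\to\cX$. Such a system gives compatible $O_n$-points of $\cW(\cX)$. Lifting them to a smooth cover shows that they come from a warped map $\cT\to\cX$ over $O$. By (Q2), the identifications $\cZ_n\simeq\cT\otimes_OO_n$ come from a map $\cZ\to\cT$, and this map is representable by Lemma \ref{l:rep}. The claim follows.

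Suppose the diagonal of $\cX$ is not separated. Then the unit section of the inertia stack is not proper, so there is an arc $x$ for which $\Gamma=\ker(G(O)\to G(K))$ is non-trivial. The closure of the unit of $G_K$ is a flat quasi-finite subgroup of $G$, hence \'etale, and $\Gamma$ is its group of sections. Thus $\Gamma$ is finite and injects into $G(k)$. The resulting map $\cZ\to\cX$ is representable on each $\cZ_n$, but is not representable. This contradicts the claim and Lemma \ref{l:ff}.

So the diagonal is separated. The claim for $\Gamma=\bG_m$ and Lemma \ref{l:cochar}(2) now exclude toric degenerations.
\end{proof}

\section{Formal maps: reduction to the generic point}\label{sec:generic}

In this section $\cX$ has separated diagonal, $\cZ=[V/H]$ is a local quotient, and $\hf$ is a formal map from $\cZ$ to $\cX$. For an open substack $\cU=[U/H]$ and an $A$-algebra $C$, we put $U_C=U\times_V\Spec C$.

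Let $\BH$ be the $\fm$-adic completion of $\cO(H)\otimes_kA$. The action and the projection give two maps $\Spec\BH\to\Spec B$. Lifting to a smooth cover of $\cX$, we see that $\hf$ determines a point $\xi\in\cX(B)$. By Bhatt's theorem it also determines an isomorphism $\epsilon$ between the two pullbacks of $\xi$ to $\BH$. The specializations $\epsilon_h\colon h^*\xi\to\xi$, for $h\in H(k)$, make $\xi$ an $H(k)$-equivariant object.

\begin{definition}
We say $\hf$ is \emph{algebraic over $\cU$} if $\xi|_{U_B}$ is $H(k)$-equivariantly isomorphic to the pullback of a map $\cU\to\cX$.
\end{definition}

If $\hf$ is algebraic over $\cZ$, then it is effective. Indeed, $H(k)$ is schematically dense in $H\times\Spec A/\fm^n$ and the diagonal of $\cX$ is separated, so $H(k)$-equivariance modulo $\fm^n$ implies $H$-equivariance. The converse is clear.

We often use the following remark, to which we refer as \emph{density}. Let $C$ be a $B$-algebra with a jointly injective family of $B$-algebra maps $C\to B$. Then no proper closed subscheme of $U_C$ contains all the corresponding sections $U_B\to U_C$. This holds because, for $b\in B$, a single power of $b$ kills the kernel of $B\to B[1/b]$. An example is $C=\BH$ with the evaluations at $H(k)$.

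\subsection{Descent and gluing}

Let $Y=\Spec B\times_{\cZ}\Spec B=\Spec D$. Each $h\in H(k)$ gives a section $i_h$ of the second projection $Y\to\Spec B$.

\begin{lemma}\label{l:descent}
The maps $i_h^*\colon D\to B$ are jointly injective. Moreover, $\hf$ is algebraic over $\cU$ if and only if there is an isomorphism $\delta$ between the two pullbacks of $\xi$ to $U_D$ with $i_h^*\delta=\epsilon_h$ for all $h$. Such a $\delta$ is unique.
\end{lemma}
\begin{proof}
For any $B$-algebra $C$, the coordinate ring of $\Spec B\times_{\cZ}\Spec C$ is $B\otimes_AN$, where $N=\cO(V\times_{\cZ}\Spec C)=\cO(H)\otimes_kC$. The ideal of functions vanishing on all the sections defined by $H(k)$ is $H(k)$-stable and meets $N$ trivially. By Lemma \ref{l:inv}, it is zero. Taking $C=B$ gives the first claim and, by density, the uniqueness of $\delta$. Taking also $C=D$ shows that any $\delta$ satisfies the cocycle condition, since the $\epsilon_h$ do.

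A map $\cU\to\cX$ as in the definition clearly provides $\delta$. Conversely, suppose $\delta$ is given. By Popescu's theorem, $B$ is a filtered colimit of smooth $A$-algebras $B_j$. As $\cX$ is locally of finite presentation, the descent datum $(\xi,\delta)$ is defined over some $U_{B_j}$. The smooth map $\Spec B_j\to\cZ$ hits $o$, so it is surjective, and the descent datum is effective.
\end{proof}

\begin{lemma}\label{l:glue}
Let $I\subset A$ be a proper stable ideal and $U=V\smallsetminus V(I)$. If $\hf$ is algebraic over $\cU$ and effective on $[\Spec(A/I^n)/H]$ for every $n\geq1$, then $\hf$ is effective.
\end{lemma}
\begin{proof}
Lemma \ref{l:descent} gives an isomorphism $\delta_U$ over $U_D$ and compatible isomorphisms $\delta_n$ over $D/I^nD$. By Bhatt's theorem, the $\delta_n$ come from an isomorphism $\widehat\delta$ over the $I$-adic completion $\widehat D$. The maps $i_h^*$ extend to $\widehat D$, where they are jointly injective because they are so modulo each $I^n$. By density, $\widehat\delta=\delta_U$ over $U_{\widehat D}$.

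The ring $D$ is flat over $A$, and hence so is $\widehat D$ \cite[Tag 0912]{Stacks}. Therefore $\widehat D\otimes^L_DD/ID\simeq D/ID$. Under this condition, \cite[Theorem 1.4]{Bha16} says that $Y$ is the pushout of $U_D\leftarrow U_{\widehat D}\to\Spec\widehat D$ among quasi-compact quasi-separated algebraic spaces. So $\delta_U$ and $\widehat\delta$ glue over $Y$, and Lemma \ref{l:descent} applies.
\end{proof}

\subsection{Thickenings and finite covers}

\begin{lemma}\label{l:nil}
If $\hf$ is effective on $\cZ_{\mathrm{red}}$, then it is effective.
\end{lemma}
\begin{proof}
By induction, we may assume that $\hf$ is induced by a map $f'$ on a closed substack $\cZ'$ whose ideal $J$ has square zero. Put $E^i(N)=\Ext^i(Lf'^*L_{\cX},N)$. For a square-zero extension of $\cZ'$ by $N$, the obstruction to extending $f'$ lies in $E^1(N)$, the extensions form a torsor under $E^0(N)$, and their automorphisms form $E^{-1}(N)$; see \cite[Theorem 1.5]{Ols06}.

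Let $J_n=J/(J\cap\fm^{n+1})$. Represent $Lf'^*L_{\cX}$ by a bounded above complex of vector bundles, which are projective objects. Then (Q1) and the Artin--Rees lemma show that each $E^i(J_n)$ is finite-dimensional and that $E^i(J)=\varprojlim E^i(J_n)$.

The union $\cZ'\cup\cZ_n$ is an extension of $\cZ'$ by $J_n$, and it is the pushout of $\cZ'$ and $\cZ_n$ along $\cZ'_n$ \cite[Appendix A]{Hal17}. So $f'$ and $\hf$ give compatible maps $g_n\colon\cZ'\cup\cZ_n\to\cX$. Hence the obstruction in $E^1(J)$ vanishes, and $f'$ extends to some $g\colon\cZ\to\cX$. After modifying $g$ by an element of $\varprojlim E^0(J_n)$, its restrictions are isomorphic to the $g_n$ as extensions of $f'$. These isomorphisms form an inverse system of finite-dimensional affine spaces, so they can be chosen compatibly.
\end{proof}

From now on in this section, $H$ is connected. If $A\subset A'$ is a finite equivariant extension of domains, then $\cZ'=[\Spec A'/H]$ is again a local quotient. Indeed, $(A')^H$ is a domain finite over $R$, hence local. The points over $o$ are fixed, and there is only one because invariants separate fixed points.

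\begin{lemma}\label{l:finite}
In this situation, if $\hf$ is effective on $\cZ'$, then $\hf$ is algebraic over a non-empty open substack of $\cZ$.
\end{lemma}
\begin{proof}
Let $f'\colon\cZ'\to\cX$ induce the pullback of $\hf$. The fiber powers of $\cZ'$ over $\cZ$ are local quotients, so Lemma \ref{l:ff} equips $f'$ with a descent datum. The identification of $f'$ with $\xi$ over $A'\otimes_AB$ respects descent data and the $H(k)$-actions, as it does so modulo each $\fm^n$. Both $f'$ and this identification descend over the open substack where $\cZ'\to\cZ$ is flat.
\end{proof}

\subsection{Formal torsors}

Assume $A$ is a normal domain and put $L=(\Frac A)^H$. Let $G$ be an algebraic group over $L$. Spread it out to a smooth group scheme over an integral finite type $R$-scheme $S^\circ$ with function field $L$, and choose $\cU\neq\varnothing$ on which the rational map to $S^\circ$ is defined. We allow ourselves to shrink $S^\circ$ and $\cU$.

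A \emph{formal $G$-torsor} is a $G$-torsor over $U_B$, together with an isomorphism $\epsilon$ of its two pullbacks to $U_{\BH}$ whose specializations define an $H(k)$-equivariant structure. It is \emph{algebraic} if, after shrinking $\cU$, it is $H(k)$-equivariantly isomorphic to the pullback of a $G$-torsor on $\cU$. By density, an $H(k)$-invariant reduction of the structure group of a formal torsor is again a formal torsor.

\begin{lemma}\label{l:affine}
If $G$ is affine, every formal $G$-torsor is algebraic.
\end{lemma}
\begin{proof}
First let $G=\GL_m$, so that the torsor is a vector bundle $\cE$. Choose a finite $B$-submodule $N_0\subset\Gamma(U_B,\cE)$ generating $\cE$. By flat base change, $\epsilon$ carries the pullback of $N_0$ under the action into $N_1\otimes_B\BH$, for some finite submodule $N_1\subset\Gamma(U_B,\cE)$. So all $H(k)$-translates of $N_0$ lie in $N_1$, and their sum $N$ is finite.

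In the same way, $\epsilon$ carries the pullback of $N$ into $N_2\otimes_B\BH$ for a finite $N_2\supset N$. Its image in $(N_2/N)\otimes_B\BH$ vanishes at every $h\in H(k)$, hence is zero. Thus $\epsilon$ makes the modules $N/\fm^nN$ into $H$-equivariant modules. By (Q1), $N$ comes from a coherent sheaf on $\cZ$, which is locally free on $\cU$ by faithful flatness.

In general, embed $G$ in $\GL_m$ and realize $\GL_m/G$ as an orbit in the projective space of a representation. We have just shown that the induced $\GL_m$-torsor is algebraic. Its reduction to $G$ is given by an $H(k)$-stable line subbundle of an associated vector bundle. This subbundle descends to $\cU$ by Lemma \ref{l:inv}, and it lies in the orbit by faithful flatness.
\end{proof}

\section{Semi-invariants on flat families}

In this section $H$ is connected. Flatness is destroyed by the reductions of Section \ref{sec:generic}, so we isolate a consequence of it which survives them.

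\begin{definition}
A local quotient $[\Spec A/H]$ is \emph{admissible} if there are a complete Noetherian local $k$-algebra $R_0$, a flat finite type $R_0$-algebra $A_0$ with $H$-action such that $A_0^H$ is finite over $R_0$, and a finite equivariant map $A_0\to A$.
\end{definition}

Write $A_\alpha$ for the module of semi-invariants of weight $\alpha\in X^*(H)$. For $r\in\Spec R$, the geometric fiber of $V$ over $r$ has a unique closed orbit. Let $\Lambda_r$ be the set of cocharacters of $H$ fixing some point of that orbit, and let $M_r\subset X^*(H)$ be the annihilator of $\Lambda_r$. We use the same notation for any good quotient by $H$, and we note two properties.

First, a finite equivariant map sends closed orbits onto closed orbits with finite fibers, so it preserves $\Lambda_r$ and $M_r$.

Second, if $\alpha\in M_r$, then some positive multiple of $\alpha$ is the weight of a semi-invariant with no zero on $V_r$. Indeed, the stabilizer of a point of the closed orbit is reductive, so $\alpha$ is torsion on it. Hence the orbit carries a non-zero semi-invariant of weight $m\alpha$ for some $m>0$. By linear reductivity, some element of $A_{m\alpha}$ is non-zero on the orbit. Its zero locus in the fiber is closed, stable, and misses the closed orbit, so it is empty.

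\begin{proposition}\label{prop:semi}
Let $[\Spec A/H]$ be admissible, with $A$ a normal domain. Put $M=M_\eta$, where $\eta$ is the generic point of $\Spec R$. There are an integer $n>0$ and a homomorphism $M\to(\Frac A)^\times$, $\alpha\mapsto s_\alpha$, such that
\begin{enumerate}
\item $s_\alpha$ is semi-invariant of weight $n\alpha$, and
\item if $r\in\Spec R$ and $\alpha\in M\cap M_r$, then $s_\alpha$ is a unit at every point of $V_r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Replacing $R_0$ by its image in $R$, and $A_0$ by its base change, we may assume $R_0\subset R$. Fix $\alpha\in M$ and put
\[
P=\Proj\bigoplus_{m\geq0}A_{m\alpha},\qquad P_0=\Proj\bigoplus_{m\geq0}(A_0)_{m\alpha}.
\]
Then $P$ is integral and finite over $P_0$, and $P_0$ is flat and projective over $R_0$. By the two properties above, $P\to\Spec R$ is birational, and $P_0\to\Spec A_0^H$ is an isomorphism near the image of $\eta$. So the generic point of $P$ maps to an isolated point $p$ of the generic fiber of $P_0\to\Spec R_0$.

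We claim that the closure of $p$ is finite over $R_0$. Let $p_0\neq p$ be a point of this closure in the closed fiber. Realize the specialization by a discrete valuation ring $R_1$. This gives a section of $P_0\otimes_{R_0}R_1$ whose image is an irreducible component. The local ring at the closed point of the section has a minimal prime with one-dimensional quotient, so it has depth at most $1$. By flatness, the special fiber has depth $0$ there. Hence $p_0$ is one of the finitely many associated points of the closed fiber of $P_0$, and the claim follows by properness.

Thus $P\to\Spec R$ is finite and birational, so it is an isomorphism, as $R$ is normal. Since $R$ is local, for $m$ sufficiently large and divisible there is an element $e$ with $A_{jm\alpha}=Re^j$ for all $j\geq1$. In particular, $e$ is not nilpotent on the closed fiber of $V\to\Spec R$.

This holds for every $\alpha\in M$, and the closed fiber has finitely many irreducible components. So we can find one component, a basis $\alpha_1,\dots,\alpha_d\in M$ of $M\otimes\QQ$, and elements $e_i\in A_{\alpha_i}$, none of which vanishes identically on that component. For $\beta=\sum m_i\alpha_i$, write $e^\beta=\prod e_i^{m_i}$. Choose $n$ with $nM\subset\bigoplus\Z\alpha_i$, and put $s_\alpha=e^{n\alpha}$.

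Let $\alpha\in M\cap M_r$, and write $n\alpha=\beta-\gamma$, where $\beta$ and $\gamma$ are non-negative combinations of the $\alpha_i$. As $A$ is normal, it suffices to prove (2) for a positive multiple of $\alpha$. We may therefore assume that $A_\beta$ and $A_\gamma$ are free of rank one, and that there are $u\in A_{n\alpha}$ and $u'\in A_{-n\alpha}$ with no zeros on $V_r$. Since $e^\beta$ and $e^\gamma$ are non-zero on the closed fiber, they generate $A_\beta$ and $A_\gamma$. Hence $ue^\gamma=ge^\beta$ and $u'e^\beta=g'e^\gamma$ with $g,g'\in R$. Then $gg'=uu'$ does not vanish at $r$, so $s_\alpha=u/g$ is a unit along $V_r$.
\end{proof}

\section{Effectivity: proof of Theorem \ref{thm:eff}}

Throughout this section, $\cX$ has separated diagonal and no toric degenerations.

\subsection{Reduction to a torsor under an abelian variety}

Full faithfulness is Lemma \ref{l:ff}. By (Q3), $\cT=[V/H]$ is a local quotient. Its finite \'etale cover $[V/H^\circ]$ is an admissible local quotient, and by Lemma \ref{l:ff} and descent, effectivity can be checked on this cover. So it suffices to prove the following statement.
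\begin{quote}
\emph{If $H$ is connected and $\cZ=[\Spec A/H]$ is admissible, then every formal map $\hf$ from $\cZ$ to $\cX$ is effective.}
\end{quote}
We argue by induction on $\dim A$. Lemmas \ref{l:nil} and \ref{l:glue}, with an induction on the number of irreducible components, reduce us to the case where $A$ is a domain. Then $\hf$ is effective on every non-empty closed substack other than $\cZ$ itself. By Lemma \ref{l:glue}, it is enough to show that $\hf$ is algebraic over some $\cU\neq\varnothing$.

By Lemma \ref{l:finite}, we may replace $A$ by any finite equivariant extension domain; this does not change $\dim A$. We always take $A$ to be normal, and we put
\[
F=\Frac B,\qquad L=(\Frac A)^H=F^{H(k)}.
\]
Since $H$ is connected, $L$ is algebraically closed in $\Frac A$. So we may replace $L$ by any finite extension $L'$, by normalizing $A$ in the field $\Frac A\otimes_LL'$.

The reduced closure of the image of $\xi$ has a dense open substack $\cX_1$ which is a gerbe over an affine variety $X_1$. By Lemma \ref{l:inv}, $\xi^{-1}(\cX_1)$ has the form $U_B$, and $\Spec F\to X_1$ factors through $\Spec L$. After extending $L$, the resulting $L$-point of $X_1$ lifts to some $x_1\in\cX_1(L)$. Let $G=\uAut(x_1)$. Then $P=\uIsom(x_1,\xi)$ is a formal $G$-torsor, and it suffices to show that $P$ is algebraic.

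By Lemma \ref{l:affine}, $P/G^\circ$ comes from a finite \'etale cover of $\cU$. Normalizing $\cZ$ in a component of this cover, we obtain an invariant reduction of $P$ to $G^\circ$. We replace $G$ by $G^\circ$ and $P$ by this reduction. By Chevalley's theorem, $G$ is an extension of an abelian variety $\cA$ by a connected affine group. Let $Q$ be the formal $\cA$-torsor induced by $P$.

\begin{proposition}\label{prop:key}
After a finite extension of $L$, some positive multiple $mQ$ has an $H(k)$-invariant $F$-point.
\end{proposition}

This finishes the proof. Indeed, the domain of definition of such a point is stable, so by Lemma \ref{l:inv} we may assume it is $U_B$. The point then reduces $P$ to the preimage of $\cA[m]$ in $G$. That group is affine, so $P$ is algebraic by Lemma \ref{l:affine}. The rest of the section proves Proposition \ref{prop:key}.

\subsection{Normalizing the cocycle}

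By Gabber's lemma \cite{Del85}, an abelian scheme on a dense open subset of a Noetherian scheme extends to a semi-abelian scheme after a proper surjective base change. So after extending $L$, there are a normal projective $R$-scheme $S$ with function field $L$ and a semi-abelian scheme $\cG\to S$ with generic fiber $\cA$. Let $\widehat S$ be the completion of $S$ along its closed fiber.

Let $\tV$ be the normalization of the closure in $V\times_RS$ of the graph of $V\dashrightarrow S$. It is projective and birational over $V$, and $q\colon\tV\to S$ is affine. The algebra $(q_*\cO_{\tV})^H$ is finite over $\cO_S$ and lies in $L$, so it equals $\cO_S$. Thus $q$ is a good quotient. We write $\tV_C=\tV\times_V\Spec C$.

Let $E\subset\tV$ be the reduced fiber over $o$. Every non-empty closed stable subset of $\tV$ meets $E$, since its image in $V$ contains $o$. As $E$ is finite over $S$, the group $H$ acts trivially on it. Taking invariants in $q_*\cO_{\tV}\to q_*\cO_E$ shows that $E\to S$ is a closed immersion. Hence $q$ identifies $E$ with the reduced closed fiber of $S$.

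Shrink $U$ so that it is regular, $\tV\to V$ is an isomorphism over it, and $\cG$ is abelian over its image. The group $H^1(F,\cA)$ is torsion, so after replacing $Q$ by a multiple we may choose $s\in Q(F)$. As $U_B$ is regular, $s$ extends over $U_B$ \cite[8.4, Corollary 6]{BLR}. Comparing its two pullbacks by means of $\epsilon$ gives $c\in\cG(U_{\BH})$, with
\begin{equation}\label{eq:cocycle}
c(h)=h^*s-s,\qquad c(hh')=h'^*c(h)+c(h').
\end{equation}

\begin{lemma}\label{l:extend}
The section $c$ extends to a section of $\cG$ over $\tV_{\BH}$.
\end{lemma}
\begin{proof}
The scheme $\tV_{\BH}$ is normal by excellence, and its closed points lie in $E\times H$. Choose a compactification $\overline\cG$ of $\cG$ over $S$, and let $\Gamma\subset\overline\cG\times_S\tV_{\BH}$ be the closure of the graph of $c$. We claim that for $y\in E(k)$, the only $k$-point of $\Gamma$ over $(y,1)$ is $0\in\cG_y$.

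Given such a point, choose an arc in $\Gamma$ through it whose generic point lies over $U$. This gives $\gamma\colon\Spec O\to\tV_B$ and $h\in H(O)$ with $h\equiv1\bmod t$. Let $O\langle H\rangle$ be the $t$-adic completion of $O\otimes_k\cO(H)$. Pulling $c$ back along $\gamma$ gives a point $c_\gamma$ of the abelian variety $(\gamma^*\cG)_K$ over $O\langle H\rangle[1/t]$. The map $O\to O\langle H\rangle$ is regular, hence ind-smooth, so $c_\gamma$ extends to an $O\langle H\rangle$-point of the N\'eron model. Thus $c_\gamma(h)$ has the same reduction as $c_\gamma(1)=0$. Since $\gamma^*\cG$ is the identity component of the N\'eron model \cite[7.4, Proposition 3]{BLR}, the claim follows.

By Zariski's Main Theorem, $c$ is therefore regular near $E\times\{1\}$. As $E$ is proper, $c$ is regular near $E\times H'$ for a dense open subset $H'\subset H$. For $h'\in H'(k)$, the section $c(h')$ is then regular on $\tV_B$, and \eqref{eq:cocycle} shows that $c$ is regular near $E\times H'h'$. These sets cover $E\times H$.
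\end{proof}

Since $H$ acts trivially on $E$, equation \eqref{eq:cocycle} says that $c|_{E\times H}$ is a homomorphism. It factors through the torus $H/[H,H]$. As $\cG$ is smooth and commutative, it lifts uniquely \cite[IX.3.6]{SGA3} to a homomorphism of formal group schemes
\[
\mu\colon (H/[H,H])\times\widehat S\longrightarrow\cG\times_S\widehat S.
\]
By \cite[5.4.1]{EGA3}, sections of $\cG$ over $\widehat S$, and over the completion of $\tV$ along $E$, come uniquely from sections over $S$ and $\tV_B$, respectively. In particular, $\mu(h)\in\cG(S)$ for $h\in H(k)$.

\begin{lemma}\label{l:log}
The point $s$ can be chosen so that $c(h)=\mu(h)$ for all $h\in H(k)$.
\end{lemma}
\begin{proof}
On the completion of $\tV\times H$ along $E\times H$, the section $c-\mu$ vanishes on $E\times H$. As we are in characteristic $0$, it has a logarithm $\ell$, which is a formal section of $\Lie\cG$ vanishing on $E\times H$. We have $\ell(hh')=h'^*\ell(h)+\ell(h')$. Applying the Reynolds operator $\cO(H)\to k$ to $\ell$ gives a formal section $w$ of $\Lie\cG$ on $\tV$ which vanishes on $E$ and satisfies $w=h'^*w+\ell(h')$. Now replace $s$ by $s+\exp(w)$, noting that $\exp(w)\in\cG(\tV_B)$.
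\end{proof}

We fix such an $s$ from now on.

\subsection{Cocharacters with fixed points}

The next lemma is where we use the absence of toric degenerations. For $r\in S$, the set $\Lambda_r$ defined by $q$ equals the set defined by $V$ at the image of $r$ in $\Spec R$, because $\tV\to V\times_RS$ is finite.

\begin{lemma}\label{l:torus}
Let $r\in S$, $\lambda\in\Lambda_r$, and $a\in k^\times$. Then the value of $\mu(\lambda(a))$ at $r$ lies in the maximal torus of $\cG_r$.
\end{lemma}
\begin{proof}
Let $Z$ be the centralizer of $\lambda$, which is connected.

\emph{Case 1: $V^\lambda$ meets $U$.} By Lemma \ref{l:luna}, each irreducible component of $V^\lambda$ contains $o$. So there is an arc $\gamma$ in $V^\lambda$, centered at $o$, with generic point in $U$. It lifts to $\tV_B$. Restricting $\hf$ along $(\gamma,\lambda)$ gives compatible homomorphisms $\bG_{m,O_n}\to\uAut(\gamma^*\xi)$. By Lemma \ref{l:cochar}(1), $\gamma^*\epsilon_{\lambda(a)}$ lies in the largest connected affine subgroup of $\uAut(\gamma^*\xi)_K$. That subgroup is the twist by $\gamma^*P$ of $\ker(G\to\cA)$, and it acts trivially on $\gamma^*Q$. Hence $\mu(\lambda(a))=c(\lambda(a))$ vanishes along $\gamma$.

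In characteristic $0$, a torsion section of $\cG$ which vanishes at one point of $S$ is zero. So $\mu\circ\lambda$ kills all roots of unity, and is therefore trivial.

\emph{Case 2: $V^\lambda$ does not meet $U$.} Let $J\subset A$ be the ideal generated by the $\lambda$-eigenvectors of non-zero weight, so that $V^\lambda=V(J)$. Only finitely many weights occur in $A/J^n$, so its grading extends to its completion $B/J^nB$. In other words, $\bG_m$ acts algebraically on $\Spec B/J^nB$. Let $C$ be the $J$-adic completion of $B[u^{\pm1}]$; it is a normal domain by excellence. These actions define a map $\Spec C\to Y$ which restricts to $i_{\lambda(a)}$ at $u=a$.

By induction, $\hf$ is effective on all thickenings of the complement of $\cU$, and each $\Spec C/J^nC$ maps into such a thickening. By Lemma \ref{l:descent} and Bhatt's theorem, we obtain an isomorphism of the two pullbacks of $\xi$ to $C$ which specializes to $\epsilon_{\lambda(a)}$ at $u=a$. Over the connected scheme $U_C$ it preserves our reduction of the structure group to the identity component, since it does so at $u=1$. Comparing the two pullbacks of $s$ gives $c_\lambda\in\cG(U_C)$.

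Let $C'=B\langle\bG_m\rangle$ be the $\fm$-adic completion of $C$. By density, $c_\lambda$ pulls back to $c\circ\lambda$, which is regular on $\tV_{C'}$ by Lemma \ref{l:extend}. Forming the closure of a graph commutes with the flat base change $C\to C'$. So $c_\lambda$ is regular on an open neighborhood of $E\times\bG_m$ in $\tV_C$. This neighborhood contains each section $\{u=a\}\simeq\tV_B$, because all closed points of $\tV_B$ lie in $E$.

Since $\lambda\in\Lambda_r$, some point of $q^{-1}(r)$ is fixed by $\lambda$. The closure in $\tV$ of its $Z$-orbit is irreducible, and it meets $E$ by Lemma \ref{l:luna}. By flatness, the generic point of this closure lifts to a point $v\in\tV_B$, lying over both $r$ and $V^\lambda$. The fiber of $\tV_C\to\tV_B$ over $v$ is $\bG_{m,k(v)}$. Thus $c_\lambda$ gives a rational map $\bG_{m,k(v)}\dashrightarrow\cG_r$ which is defined at each $a\in k^\times$, with value $\mu(\lambda(a))$. Its composite with the projection to the abelian quotient of $\cG_r$ is constant, and vanishes at $a=1$. The lemma follows.
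\end{proof}

At the generic point of $S$, the maximal torus of $\cG$ is trivial. So the lemma shows that $\mu$ factors through the quotient torus $\bD$ of $H$ whose character group is the lattice $M$ of Proposition \ref{prop:semi}.

\subsection{Theta series}

We need the following consequence of the theory of Mumford and Faltings--Chai.

\begin{proposition}\label{prop:FC}
Let $C$ be a complete normal Noetherian local $k$-algebra with residue field $k$. Let $\cG$ be a semi-abelian scheme over $C$ with abelian generic fiber, let $\cL$ be a generically ample cubical line bundle on $\cG$, and let $\theta\in\Gamma(\cG,\cL)$. Let $\widehat T$ be the formal torus lifting the maximal torus of the closed fiber, with character group $X$. Using a cubical trivialization of $\cL$ on $\widehat T$, write $\theta|_{\widehat T}=\sum_{\chi\in X}b_\chi z^\chi$.

Let $v$ be a $\Z$-valued valuation of $\Frac C$, non-negative on $C$, with center $\fr$. Let $\rho$ be a $\QQ$-linear combination of cocharacters $\nu$ of $\widehat T$ such that, for every root of unity $\zeta$, the value of $\nu(\zeta)\in\cG(C)$ at $\fr$ lies in the maximal torus of $\cG_\fr$. Then $v(b_\chi)+\langle\chi,\rho\rangle$ is bounded below on $X$.
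\end{proposition}
\begin{proof}
By \cite[Theorem II.5.1]{FC}, $\theta$ has a Fourier expansion $\sum\sigma_\chi(\theta)$ for the action of $\widehat T$. Here $\sigma_\chi(\theta)$ lies in a finite free $C$-module of sections over the abelian part of the Raynaud extension, and $b_\chi$ is its value at the origin. Moreover, for $y$ in a finite index sublattice of $X$, the coefficient $\sigma_{\chi+y}(\theta)$ is $\psi(y)\tau(y,\chi)$ times a translate of $\sigma_\chi(\theta)$, where $\tau$ is bimultiplicative and $\psi(y+y')=\psi(y)\psi(y')\tau(y,y')$.

So on each of finitely many cosets, the function $\chi\mapsto v(\sigma_\chi(\theta))$ is either $+\infty$, or a non-negative polynomial of degree at most two with quadratic part $\frac12v(\tau(y,y))$. Let $X\to X_\fr$ be the natural surjection onto the character group of the maximal torus of $\cG_\fr$. By \cite[\S III.10]{FC}, the form $v\circ\tau$ is the pullback of a positive definite form on $X_\fr\otimes\QQ$. Being non-negative, each of our polynomials therefore factors through $X_\fr$ and grows quadratically there. The hypothesis says that $\rho$ also factors through $X_\fr$. Since $v(b_\chi)\geq v(\sigma_\chi(\theta))$, the result follows.
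\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $n$ and $s_\alpha$ be as in Proposition \ref{prop:semi}. We will construct $\sigma\in\cA(F)$ such that
\begin{equation}\label{eq:goal}
h^*\sigma=\sigma+n\mu(h)\qquad\text{for all }h\in H(k).
\end{equation}
By Lemma \ref{l:log}, $ns-\sigma$ is then an invariant point of $nQ$.

\emph{Step 1: expansions along $\mu$.} As $S$ is normal, a power of a symmetric ample line bundle on $\cA$ extends to a cubical line bundle $\cL_1$ on $\cG$ \cite[II.3]{MB85}. We may take it to be generically very ample. A cubical line bundle on a torus is trivial \'etale locally on the base, and two cubical trivializations differ by a character \cite[I.7]{MB85}. Put $\cL=\cL_1\otimes[-1]^*\cL_1$. If $e$ is a local cubical trivialization of $\mu^*\cL_1$, then $e\otimes[-1]^*e$ is independent of $e$. We thus get a cubical trivialization of $\mu^*\cL$ on all of $\bD\times\widehat S$.

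Choose a line bundle $\cN$ on $S$ and sections $\theta_0,\dots,\theta_g\in\Gamma(\cG,\cL\otimes\cN)$ which embed $\cA$ in $\bP^g_L$. Trivialize $\cN$ at the generic point. By the theorem on formal functions,
\[
\mu^*\theta_j=\sum_{\alpha\in M}a_{j,\alpha}z^\alpha,\qquad a_{j,\alpha}\in\Gamma(S,\cN)\subset L,
\]
where the $a_{j,\alpha}$ tend to $0$ in the finite $R$-module $\Gamma(S,\cN)$. Setting $z=1$ shows that they are not all zero.

\emph{Step 2: the poles of $a_{j,\alpha}s_\alpha$ are bounded.} Only finitely many prime divisors of $\tV$ occur as zeros or poles of the $s_\alpha$. Let $\Delta$ be one of them, and let $r\in S$ be the image of its generic point. By Proposition \ref{prop:semi}(2), the linear form $\alpha\mapsto\ord_\Delta(s_\alpha)$ vanishes on $M\cap M_r$. It is therefore a $\QQ$-linear combination of elements of $\Lambda_r$.

Being stable, $\Delta$ contains a point $y\in E(k)$. Put $C=\widehat\cO_{S,y}$. The map $C\to\widehat\cO_{\tV,y}$ is injective, since $[(\tV\times_S\Spec C)/H]$ is a local quotient with ring of invariants $C$. A branch of $\Delta$ at $y$ therefore defines a valuation $v$ of $\Frac C$. It is non-negative on $C$, it agrees with $\ord_\Delta$ on $L$, and its center lies over $r$.

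Trivialize $\cN$ over $C$, and use the notation of Proposition \ref{prop:FC} for $\theta=\theta_j$. Over $C$, the homomorphism $\mu$ factors through $\widehat T$, giving $\mu^*\colon X\to M$. The two cubical trivializations on $\bD$ differ by a character $\alpha_0$, so
\[
a_{j,\alpha+\alpha_0}=\sum_{\mu^*\chi=\alpha}b_\chi.
\]
This sum converges in $C$. Ideals of $C$ are closed, so its valuation is at least the minimum of the $v(b_\chi)$. By Lemma \ref{l:torus}, Proposition \ref{prop:FC} applies to the linear form $\rho\colon\chi\mapsto\ord_\Delta(s_{\mu^*\chi})$. We conclude that $\ord_\Delta(a_{j,\alpha}s_\alpha)$ is bounded below independently of $\alpha$.

\emph{Step 3: substitution.} By Step 2 and the normality of $\tV$, there is a stable divisor $\Sigma$ such that all the $a_{j,\alpha}s_\alpha$ lie in the finite equivariant $A$-module $N=\Gamma(\tV,q^*\cN(\Sigma))$. The element $a_{j,\alpha}s_\alpha$ has weight $n\alpha$, and each $N/\fm^iN$ is finite-dimensional. Hence the series
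\[
\sigma_j=\sum_{\alpha\in M}a_{j,\alpha}s_\alpha
\]
converge in $N\otimes_AB\subset F$. Their weight components show that they are not all zero. Put $\sigma=(\sigma_0:\dots:\sigma_g)\in\bP^g(F)$.

Fix $h\in H(k)$. Let $\Phi$ be a bihomogeneous form over $L$ which vanishes on the graph of translation by $n\mu(h)$, viewed in $\cA\times\cA\subset\bP^g_L\times\bP^g_L$. After clearing denominators, this gives an identity among sections of line bundles on $\cG$. Pulling it back along $\mu$ yields
\[
\Phi\Bigl(\bigl(\textstyle\sum_\alpha a_{j,\alpha}z^\alpha\bigr)_j,\ \bigl(\sum_\alpha a_{j,\alpha}\alpha(h)^nz^\alpha\bigr)_j\Bigr)=0.
\]
Here the coefficient of $z^\beta$ is a series converging in a finite $R$-submodule of $L$. Since $\alpha\mapsto s_\alpha$ is multiplicative, $s_\beta$ times this series is the component of weight $n\beta$ of $\Phi(\sigma,h^*\sigma)$; the two limits agree because both can be computed in one finite $R$-submodule of $\Frac A$. There are no other isotypic components, so $\Phi(\sigma,h^*\sigma)=0$.

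Thus $(\sigma,h^*\sigma)$ lies on the graph. This says that $\sigma\in\cA(F)$ and that \eqref{eq:goal} holds, which completes the proof of the proposition and of Theorem \ref{thm:eff}.
\end{proof}

\section{Moduli of warped maps: proof of Theorems \ref{thm:hom} and \ref{thm:main}(\ref{main:alg})}

Every warp of an affine scheme is pulled back from a warp of a finite type affine $k$-scheme; see the proof of \cite[Proposition 4.2]{SU23}. We use this without further comment.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Clearly (2) implies (3). If (3) holds, then compatible $O_n$-points of $\uHom_k(\rB\bG_m,\cX)$ come from $O$-points, so Lemma \ref{l:cochar}(2) gives (1).

Assume (1). Working \'etale locally and using (Q3), we may assume that $T$ is affine of finite type and that $\cT=[\Spec A/H]$ with $H$ reductive. By \cite[Theorem A]{Hal17}, we must check that $\uHom_T(\cT,\cX)$ is a limit preserving, homogeneous stack, that formal objects are effective, and that automorphisms, deformations, and obstructions are given by coherent functors.

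It is a stack by descent. It is limit preserving because $\cT$ is finitely presented and $\cX$ is locally so. By flatness, the base change of $\cT$ to a pushout of affine schemes along a nilpotent immersion is a pushout of algebraic stacks \cite[Appendix A]{Hal17}. This gives homogeneity.

For effectivity, let $(R,\fm_R)$ be a complete Noetherian local ring over $T$ with residue field $k$. Theorem \ref{thm:eff} applies to $\cT_R$ and to each $\cT_{R/\fm_R^i}$. It identifies both $\Hom(\cT_R,\cX)$ and $\varprojlim_i\Hom(\cT_{R/\fm_R^i},\cX)$ with the groupoid of formal maps from $\cT_R$ to $\cX$.

Finally, let $T'$ be affine of finite type over $T$, let $\pi\colon\cT_{T'}\to T'$ be the projection, and let $f\colon\cT_{T'}\to\cX$ be a map. By flatness and \cite[Theorem 1.5]{Ols06}, automorphisms, deformations, and obstructions with coefficients in $N$ are governed by $\Ext^i(Lf^*L_{\cX},\pi^*N)$ for $i=-1,0,1$. Represent $Lf^*L_{\cX}$ by a bounded above complex of vector bundles $\cE^\bullet$. These groups are then the cohomology groups of $\pi_*((\cE^\bullet)^\vee)\otimes N$. The terms of $\pi_*((\cE^\bullet)^\vee)$ are coherent and flat, hence projective, so the three functors are coherent.
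\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:alg})]
Necessity is Proposition \ref{prop:nec}. Conversely, assume that $\cX$ has separated diagonal and no toric degenerations. Representable morphisms to $\cX\times T$ satisfy fppf descent on $T$, and being a warp is an fppf local condition. So $\cW(\cX)$ is a stack.

Let $\cH_m$ be the stack of warps $\cT$ equipped with representable maps to both $\cX$ and $\rB\GL_m$. By \cite[Theorem 1.9(1)]{SU23}, $\cW(\rB\GL_m)$ is algebraic and locally of finite type. By Lemma \ref{l:rep}, the fiber of $\cH_m\to\cW(\rB\GL_m)$ over a $T$-point is open in $\uHom_T(\cT,\cX)$. Theorem \ref{thm:hom} then shows that $\cH_m$ is algebraic and locally of finite type.

Similarly, the fiber of $\cH_m\to\cW(\cX)$ over a $T$-point is open in $\uHom_T(\cT,\rB\GL_m)$. It is smooth over $T$, because vector bundles on a cohomologically affine stack are unobstructed. By (Q3), these fibers jointly surject onto $T$ as $m$ varies. Hence a smooth cover of $\coprod_m\cH_m$ by a scheme gives a representable smooth surjection onto $\cW(\cX)$. By \cite[Tag 06DC]{Stacks}, $\cW(\cX)$ is algebraic, and it is locally of finite type because the cover is.
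\end{proof}

\section{Usual maps and the diagonal: proof of Theorem \ref{thm:main}(\ref{main:open}) and (\ref{main:diag})}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:open})]
The functor $\tau$ is fully faithful, and its essential image consists of the warped maps for which $\cT\to T$ is an isomorphism. A good moduli space map is an isomorphism exactly when its source is an algebraic space. This is an open condition on $T$, by Lemma \ref{l:rep}(2) with $\cY=\Spec k$.
\end{proof}

The last argument refines the proof of \cite[Proposition 6.5]{SU23}.

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:diag})]
If $\cW(\cX)$ is algebraic with affine diagonal, then so is its open substack $\cX$. Conversely, assume $\cX$ has affine diagonal. Then $\cW(\cX)$ is algebraic by part (\ref{main:alg}) and Example \ref{ex:affine}. Let $\gamma=(\cT\to\cX)$ and $\gamma'=(\cT'\to\cX)$ be warped maps over a finite type affine scheme $T$. We must show that $\uIsom(\gamma,\gamma')$ is affine. By (Q3), we may assume that both warps are quotients of affine schemes by reductive groups.

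We first note that $\cT'\to\cX\times T$ is affine. Indeed, any map from an affine scheme to $\cX\times T$ is affine, so its fiber product with $\cT'$ is affine over $\cT'$, hence cohomologically affine. This fiber product is also an algebraic space, so it is affine by Serre's criterion.

Let $\uHom(\gamma,\gamma')$ be the sheaf of maps $\cT\to\cT'$ over $\cX\times T$. It is the sheaf of sections of the affine finite type morphism $\cT\times_{\cX\times T}\cT'\to\cT$. Choosing equivariant generators and relations, we can write the source as the preimage of the zero section under a $\cT$-morphism between the total spaces of two vector bundles. Since $\cT\to T$ is a flat good moduli space map, the sections of a vector bundle on $\cT$ are represented by a vector bundle on $T$. So $\uHom(\gamma,\gamma')$ is closed in a vector bundle over $T$, and is affine.

The same holds for $\uHom(\gamma',\gamma)$, $\uHom(\gamma,\gamma)$, and $\uHom(\gamma',\gamma')$. Finally, $\uIsom(\gamma,\gamma')$ is the closed subscheme of $\uHom(\gamma,\gamma')\times_T\uHom(\gamma',\gamma)$ on which both composites are the identity. It is therefore affine.
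\end{proof}

\end{document}
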